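\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Laguerre and Jacobi Warren processes via polynomial determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sun's theorems on the Laguerre and Jacobi Warren processes. These state that two systems of interlacing reflected diffusions have unique strong solutions from Gibbs initial conditions, remain Gibbs, and project on each level to the Laguerre and Jacobi eigenvalues processes. We check the underlying intertwining relation on determinants built from polynomials and their derivatives. Such determinants do not feel the reflection, evolve explicitly, and determine measures on the interlacing cone. The proof needs neither a core for the generator nor transition densities, and it treats both cases at once.
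\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of the main results of Sun \cite{Sun} on the Laguerre and Jacobi Warren processes. These are arrays of squared Bessel or Jacobi diffusions in which each particle is reflected off its neighbors on the preceding level. The results say that from a Gibbs initial condition the array is well defined, that it stays Gibbs, and that each level, observed by itself, evolves like the spectrum of a matrix diffusion.

The heart of the matter is an intertwining relation for two consecutive levels. Earlier proofs obtain it by finding either a core for the generator of the reflected process or its transition density. We show that it suffices to test the relation on an explicit family of polynomials, where it reduces to It\^o's formula and row operations.

\subsection{The Warren process and its analogues}

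Warren \cite{War} placed independent Brownian motions on a Gelfand-Tsetlin pattern, reflected each level off the previous one, and proved that every level is a Dyson Brownian motion. His proof identifies the transition density of two consecutive levels as a block determinant.

We know of two proofs in the Laguerre and Jacobi cases. Sun \cite{Sun} extends the generator criterion of Pal-Shkolnikov (see \cite{BPS} for its current form). To apply it he constructs a core, using Whitney extension, pathwise derivatives of reflected diffusions, hitting time estimates, and an appendix by Sarantsev excluding multiple collisions. Independently, Assiotis-O'Connell-Warren \cite{AOW} extend Warren's density formula to a wide class of one-dimensional diffusions. They use Siegmund duality, the classification of boundary points, and regularity of one-dimensional transition densities, and they then identify their kernel with that of the reflected system.

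\subsection{Statement of the main results}

We use one notation for both cases. In the \emph{Laguerre case}, fix positive integers $p, m$ and set
\[
I = [0, \infty), \qquad a(u) = 2u, \qquad b_n(u) = 2(p - n + 1).
\]
In the \emph{Jacobi case}, fix positive integers $p, q$, let $m = \min\{p, q\}$, and set
\[
I = [0, 1], \qquad a(u) = 2u(1 - u), \qquad b_n(u) = 2(p - n + 1) - 2(p + q - 2n + 2)u.
\]
For $1 \leq n \leq m$, level $n$ carries $d_n := \min\{n, p\}$ particles in $I$, which we list in \emph{decreasing} order. Put $r_n := n - d_n$ and $\Delta(y) := \prod_{i < j}(y_i - y_j)$, and define
\[
h_n(y) := \Delta(y) \prod_{i = 1}^{d_n} y_i^{r_n}, \qquad \WW_n := \{y \in I^{d_n} \mid y_1 \geq \cdots \geq y_{d_n},\ h_n(y) > 0\}.
\]
We write $I^\circ$ and $\WW_n^\circ$ for the interiors. Points $x \in I^{d_{n-1}}$ and $y \in I^{d_n}$ \emph{interlace}, written $x \prec y$, if
\[
y_{j + 1} \leq x_j \leq y_j \quad \text{for } 1 \leq j \leq d_{n-1}, \qquad \text{where } y_{p + 1} := 0.
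\]
Let $\GT_n(y)$ be the polytope of arrays $(l^1, \ldots, l^{n-1})$ with $l^1 \prec \cdots \prec l^{n-1} \prec y$. A random array $l^1 \prec \cdots \prec l^m$ is \emph{Gibbs} if $l^m \in \WW_m$ and, given $l^m$, the other levels are uniformly distributed on $\GT_m(l^m)$.

We study the following stochastic differential equation with reflection (SDER) for interlacing arrays:
\begin{equation} \label{eq:sder}
dl^n_i = \sqrt{2a(l^n_i)}\, dB^n_i + b_n(l^n_i)\, dt + \tfrac{1}{2} dL^{n, +}_i - \tfrac{1}{2} dL^{n, -}_i, \qquad 1 \leq i \leq d_n,\ 1 \leq n \leq m.
\end{equation}
The $B^n_i$ are independent standard Brownian motions, independent of the initial condition. The processes $L^{n, +}_i$ and $L^{n, -}_i$ are the semimartingale local times at $0$ of $l^n_i - l^{n-1}_i$ and $l^{n-1}_{i-1} - l^n_i$, and are zero when the neighbor in question does not exist. The eigenvalues processes in the next two theorems are recalled in Section \ref{sec:eig}.

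\begin{theorem} \label{thm:lag}
In the Laguerre case, (\ref{eq:sder}) has a pathwise unique strong solution for every Gibbs initial condition, and the following hold.
\begin{itemize}
\item[(a)] Each level $l^n$ is a Markov process with the law of the Laguerre eigenvalues process of rank $p$ and level $n$.
\item[(b)] The array $l(t)$ is Gibbs for every $t > 0$.
\item[(c)] The process can be started from $l(0) = 0$, with entrance law $\nu_t$ whose density on interlacing arrays is proportional to
\[
\Delta(l^m) \prod_{i = 1}^{d_m} (l^m_i)^{(p - m)_+} e^{-l^m_i / 2t}.
\]
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm:jac}
In the Jacobi case, (\ref{eq:sder}) has a pathwise unique strong solution for every Gibbs initial condition, and the following hold.
\begin{itemize}
\item[(a)] Each level $l^n$ is a Markov process with the law of the Jacobi eigenvalues process with parameters $(p, q)$ and level $n$.
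\item[(b)] The array $l(t)$ is Gibbs for every $t > 0$.
\item[(c)] The process has an invariant measure whose density on interlacing arrays is proportional to
\[
\Delta(l^m) \prod_{i = 1}^{m} (l^m_i)^{p - m} (1 - l^m_i)^{q - m}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
These are \cite[Theorems 1.2 and 1.3]{Sun}, with the particles on each level numbered in the opposite order. The linear term of the Jacobi drift has the sign used in the defining equation in Section 3 of \cite{Sun}; the opposite sign in the introduction there is a misprint. That paper also contains a general intertwining criterion, a description of a core, and existence for non-Gibbs initial conditions. We neither use nor reprove those results.
\end{remark}

\subsection{The method of polynomial determinants}

Write $x$ and $y$ for levels $n - 1$ and $n$. For a subset $S$ of the particles on level $n$ and polynomials $\phi_k$, consider the determinant with one row $(\phi_k'(x_j))_k$ for each $j$ and one row $(\phi_k(y_i))_k$ for each $i \in S$. The proof rests on three facts.
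\begin{itemize}
\item[1.] The derivative in $y_i$ vanishes when $y_i = x_j$, so the reflection drops out of It\^o's formula, and each $\phi_k$ simply evolves by the one-particle flow.
\item[2.] Integration over $x \prec y$ gives either $0$ or the determinant $\det[\phi_k(y_i)]$.
\item[3.] As $S$ and the $\phi_k$ vary, these determinants determine measures on $\{x \prec y\}$.
\end{itemize}

The coincidence of rows in the first fact is Warren's observation \cite[proof of Proposition 2]{War}, and our determinants are modeled on the block determinants of \cite{War, AOW}, which are the closest earlier work. Polynomials and moments were used by Ramanan-Shkolnikov \cite{RS} and Assiotis \cite{As1} to intertwine eigenvalues processes of different sizes; no reflected process appears in those arguments. The one-particle flow on polynomials is also a main tool in \cite{As2}. What we add is the family of test functions indexed by subsets $S$, together with the third fact, Lemma \ref{lem:sep}, which replaces both the core and the transition density. The passage from intertwining to Markov projections is due to Rogers-Pitman \cite{RP}, and the induction on levels follows \cite{War, AOW, Sun}.

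\subsection{Organization of the paper}

Section \ref{sec:eig} recalls the eigenvalues processes. Section \ref{sec:main} deduces Theorems \ref{thm:lag} and \ref{thm:jac} from properties of two consecutive levels. Section \ref{sec:reflect} constructs the two-level process, and Section \ref{sec:poly} proves its intertwining relation. Apart from standard stochastic calculus, we rely only on Proposition \ref{prop:eig} and on the deterministic Skorokhod map.

\section{The Laguerre and Jacobi eigenvalues processes} \label{sec:eig}

\subsection{Definition and known properties}

The eigenvalues process of level $n$ is the solution of
\begin{equation} \label{eq:eig}
d\lambda_i = \sqrt{2a(\lambda_i)}\, d\widetilde{B}_i + \Big(b_n(\lambda_i) + 4 r_n + \sum_{j \neq i} \frac{2a(\lambda_i)}{\lambda_i - \lambda_j}\Big) dt, \qquad 1 \leq i \leq d_n,
\end{equation}
with independent standard Brownian motions $\widetilde{B}_i$. Note that $r_n = 0$ in the Jacobi case, while $b_n + 4r_n = 2(|n - p| + 1)$ in the Laguerre case.

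\begin{prop}[\cite{KO, Dem07, Dou, Dem10, GM}] \label{prop:eig}
The following hold.
\begin{itemize}
\item[(a)] From any point of $\WW_n$, and also from $0$ in the Laguerre case, (\ref{eq:eig}) has a pathwise unique strong solution. Almost surely it lies in $\WW_n^\circ$ for all $t > 0$.
\item[(b)] In the Laguerre case, it has the law of the $d_n$ largest eigenvalues of $A(t)A(t)^*$, where the real and imaginary parts of the entries of the $n \times p$ matrix $A(t)$ are independent Brownian motions. Started from $0$, its density at time $t$ is proportional to $\Delta(\lambda)^2 \prod_i \lambda_i^{|p - n|} e^{-\lambda_i/2t}$.
\item[(c)] In the Jacobi case, the density proportional to $\Delta(\lambda)^2 \prod_i \lambda_i^{p - n}(1 - \lambda_i)^{q - n}$ is invariant.
\end{itemize}
\end{prop}

By (b), in the Laguerre case $\sqrt{\lambda_1(t)} \leq \sqrt{\lambda_1(0)} + \|A(t) - A(0)\|$. In both cases, therefore, $\sup_{t \leq T} \lambda_1(t)$ has a finite exponential moment, uniformly over bounded sets of starting points.

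\subsection{Action on polynomials}

Let $\cA_n := a(u)\partial_u^2 + b_n(u)\partial_u$ be the one-particle generator, and let $V_n := u^{r_n}\RR[u]$. We have
\[
\cA_n u^k = 2k(k + p - n)u^{k - 1} + \text{const} \cdot u^k,
\]
where the constant is $0$ in the Laguerre case. The first coefficient vanishes at $k = r_n$, so $\cA_n$ preserves $V_n$ and does not raise degrees. Hence $\phi^t := e^{t\cA_n}\phi \in V_n$ is defined for $\phi \in V_n$ by a finite matrix exponential. Since $b_{n - 1} = b_n + a'$, we also have
\begin{equation} \label{eq:commute}
(\cA_n\phi)' = (\cA_{n - 1} + b_n')\phi',
\end{equation}
where $b_n'$ is a constant.

Let $c_n$ be the trace of $\cA_n$ on the span of $u^{r_n}, \ldots, u^{n - 1}$. Since $h_n(y) = \det[y_i^{n - k}]_{i, k = 1}^{d_n}$, we get $\sum_i \cA_n^{y_i} h_n = c_n h_n$, where a superscript names the variable acted on. The drift in (\ref{eq:eig}) equals $b_n(\lambda_i) + 2a(\lambda_i)\partial_i \log h_n(\lambda)$, so the generator $\cG_n$ of (\ref{eq:eig}) acts on smooth functions on $\WW_n$ by
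\begin{equation} \label{eq:doob}
\cG_n f = h_n^{-1}\Big(\sum_i \cA_n^{y_i} - c_n\Big)(h_n f).
\end{equation}
Finally, we have
\begin{equation} \label{eq:const}
c_n = c_{n - 1} + d_{n - 1} b_n'.
\end{equation}
In the Laguerre case all three terms vanish. In the Jacobi case, use $\cA_n 1 = 0$ and take traces in (\ref{eq:commute}) on polynomials of degree less than $n$ modulo constants.

\section{The Laguerre and Jacobi Warren processes via intertwining} \label{sec:main}

In this section we state what we need about two consecutive levels and deduce the main results. The first two statements below are proved in Section \ref{sec:reflect}, and the third in Section \ref{sec:poly}.

\subsection{The two-level process}

Fix $2 \leq n \leq m$.

\begin{prop} \label{prop:reflect}
On a filtered probability space, let $B$ be a Brownian motion in $\RR^{d_n}$, let $X$ be a continuous adapted process in $\WW_{n-1}^\circ$, and let $Y(0) \in I^{d_n}$ be an initial value with $X(0) \prec Y(0)$. There is a pathwise unique continuous adapted triple $(Y, K^+, K^-)$ with $X(t) \prec Y(t)$ for all $t$ and
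\begin{equation} \label{eq:skor}
dY_i = \sqrt{2a(Y_i)}\, dB_i + b_n(Y_i)\, dt + dK_i^+ - dK_i^-,
\end{equation}
where $K_i^\pm$ are non-decreasing and start at $0$, $K_i^+$ grows only when $Y_i = X_i$, and $K_i^-$ grows only when $Y_i = X_{i - 1}$. (A term is zero if its barrier does not exist.) The solution is a fixed measurable, non-anticipating function of $(Y(0), X, B)$.
\end{prop}

Now let $X$ solve (\ref{eq:eig}) at level $n - 1$, driven by a Brownian motion $\widetilde{B}$ independent of $B$. We call the resulting pair $(X, Y)$ the \emph{two-level process}. By pathwise uniqueness it is a time-homogeneous Markov process on $\{(x, y) \mid x \in \WW_{n-1}^\circ,\ x \prec y\}$. Let $P_t$ be its semigroup, and let $Q_t$ be the semigroup of the eigenvalues process of level $n$.

\begin{lemma} \label{lem:two}
The two-level process has the following properties.
\begin{itemize}
\item[(a)] The local times at $0$ of $Y_i - X_i$ and $X_{i - 1} - Y_i$ are $2K_i^+$ and $2K_i^-$.
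\item[(b)] For each $T$, the variable $\sup_{t \leq T} Y_1(t)$ has a finite exponential moment, uniformly over bounded sets of starting points.
\end{itemize}
\end{lemma}

For $y \in \WW_n$, define the Dixon-Anderson kernel
\[
\Lambda_n(y, dx) := \kappa_n \frac{h_{n - 1}(x)}{h_n(y)} 1_{x \prec y}\, dx, \qquad \kappa_n := \prod_{k = 1}^{d_{n-1}} (n - k).
\]
We write $\Lambda$ for the corresponding kernel from $y$ to pairs, so that $\Lambda f(y) = \int f(x, y) \Lambda_n(y, dx)$.

\begin{theorem} \label{thm:inter}
The kernel $\Lambda$ is a probability kernel, and $\Lambda P_t = Q_t \Lambda$ on $\WW_n$ for all $t \geq 0$.
\end{theorem}

\begin{corr} \label{corr:rp}
Suppose that $Y(0) \in \WW_n$ and that $X(0)$ has conditional law $\Lambda_n(Y(0), \cdot)$ given $Y(0)$. Then $Y$ is an eigenvalues process of level $n$, and $X(t)$ has conditional law $\Lambda_n(Y(t), \cdot)$ given $(Y(s))_{s \leq t}$.
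\end{corr}
\begin{proof}
This is the argument of \cite{RP}. Let $0 = t_0 < t_1 < \cdots$, and suppose that given $Y(t_0), \ldots, Y(t_k)$ the pair $(X, Y)(t_k)$ has law $\Lambda(Y(t_k), \cdot)$. Under the same conditioning, $(X, Y)(t_{k+1})$ has law $\Lambda P_s(Y(t_k), \cdot) = Q_s\Lambda(Y(t_k), \cdot)$ with $s = t_{k+1} - t_k$. Thus $Y(t_{k+1})$ has conditional law $Q_s(Y(t_k), \cdot)$, and the supposition holds for $k + 1$. Both claims follow by induction and continuity of paths.
\end{proof}

\subsection{Proof of Theorems \ref{thm:lag} and \ref{thm:jac}: existence, uniqueness, (a), and (b)}

Since $h_1 = 1$, the densities of $\Lambda_m, \ldots, \Lambda_2$ multiply to the constant $\kappa_2 \cdots \kappa_m / h_m(l^m)$ on $\GT_m(l^m)$. An array with $l^m \in \WW_m$ is therefore Gibbs exactly when $l^m, l^{m-1}, \ldots, l^1$ is a Markov chain with these transition kernels. In particular, a Gibbs initial condition has $l^n(0) \in \WW_n^\circ$ almost surely for $n < m$. We prove the following by induction on $n$; the theorems' claims are (i) and (iii) for $n = m$ and (ii) for all $n$.
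\begin{itemize}
\item[(i)] The equations (\ref{eq:sder}) for levels $1, \ldots, n$ have a pathwise unique solution. It is a non-anticipating function of the initial values and Brownian motions of these levels.
\item[(ii)] The process $l^n$ is an eigenvalues process of level $n$.
\item[(iii)] Given $(l^n(s))_{s \leq t}$, the array $(l^1(t), \ldots, l^{n-1}(t))$ is uniform on $\GT_n(l^n(t))$.
\end{itemize}
For $n = 1$, equations (\ref{eq:sder}) and (\ref{eq:eig}) coincide. Assume the claims for $n - 1$ and put $X = l^{n-1}$. By (ii) and Proposition \ref{prop:eig}(a), $X$ stays in $\WW_{n-1}^\circ$. Let $Y$ be given by Proposition \ref{prop:reflect} with $B = B^n$ and $Y(0) = l^n(0)$. By (i) and the Markov chain structure of the initial condition,
\begin{equation} \label{eq:indep}
\text{given $X(0)$, the pair $(Y(0), B^n)$ is independent of the process $(l^1, \ldots, l^{n-1})$.}
\end{equation}
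Hence $(X, Y, B^n, K^\pm)$ has the same law as for a two-level process started as in Corollary \ref{corr:rp}.

The local time at $0$ of a continuous semimartingale $D \geq 0$ is
\begin{equation} \label{eq:lt}
L(t) = \lim_{\eps \downarrow 0} \frac{1}{\eps} \int_0^t 1_{D(s) < \eps}\, d\langle D \rangle_s
\end{equation}
by \cite[Corollary VI.1.9]{RY}, so it depends only on the path of $D$ and not on the filtration. Lemma \ref{lem:two}(a) therefore shows that $l^n := Y$ solves (\ref{eq:sder}). Conversely, local times are non-decreasing and grow only on the zero set, so any solution of (\ref{eq:sder}) at level $n$ solves (\ref{eq:skor}) and equals $Y$. This proves (i), and Corollary \ref{corr:rp} gives (ii).

For (iii), condition first on $(X(s))_{s \leq t}$, $Y(0)$, and $B^n$. By (\ref{eq:indep}) and the inductive hypothesis, the array $(l^1(t), \ldots, l^{n-2}(t))$ is then uniform on $\GT_{n-1}(X(t))$. These data determine $(Y(s))_{s \leq t}$, and given only the latter, $X(t)$ has law $\Lambda_n(Y(t), \cdot)$ by Corollary \ref{corr:rp}. Composing the two conditional laws gives (iii). \qed

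\subsection{Proof of Theorems \ref{thm:lag}(c) and \ref{thm:jac}(c)}

A Gibbs array whose level $m$ has density $\rho$ has density proportional to $\rho(l^m)/h_m(l^m)$. The measures in the two theorems are thus the Gibbs extensions of those in Proposition \ref{prop:eig}(b) and (c). By parts (a) and (b) of the theorems, the Jacobi measure is invariant, and the Laguerre process started from $\nu_s$ has law $\nu_{s + t}$ at time $t$. So $(\nu_t)$ is an entrance law.

We check that this entrance law does give a solution from $0$. The solutions started at time $s$ from $\nu_s$, together with their Brownian increments, have consistent laws as $s \downarrow 0$. Kolmogorov's theorem yields a process on $(0, \infty)$ which solves (\ref{eq:sder}) on each $[s, \infty)$. Its level $m$ is the eigenvalues process from $0$, and all particles lie in $[0, l^m_1]$, so $l(t) \to 0$ almost surely as $t \downarrow 0$.

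Let $D$ be one of the gaps in (\ref{eq:sder}) and $L$ its local time. The density of $\nu_1$ is at most $Ce^{-l^m_1/4}$, whence $\EE[l^m_1(1); D(1) < \eta] \leq C'\eta$ for all $\eta > 0$. Moreover $d\langle D\rangle_v \leq 8 l^m_1(v)\, dv$, and $l(v)$ has the law of $v\, l(1)$. By (\ref{eq:lt}) and Fatou's lemma, $\EE[L(t) - L(s)] \leq 8C'(t - s)$. We may therefore let $s \downarrow 0$ in every term of the integrated equation, and (\ref{eq:sder}) holds from time $0$. \qed

\section{Reflection between two moving barriers} \label{sec:reflect}

This section constructs the two-level process. The arguments are standard; the change of variable below and the use of Tanaka's formula also appear in \cite{Sun}.

\subsection{Proof of Proposition \ref{prop:reflect}}

We use the Skorokhod map of \cite[Corollary 2.4 and Theorem 2.6]{BKR}. Let $\ell < r$ be continuous paths, with $\ell \equiv -\infty$ or $r \equiv \infty$ allowed, and let $\psi$ be continuous with $\ell(0) \leq \psi(0) \leq r(0)$. There is a unique continuous path $\Gamma\psi = \psi + k^+ - k^-$ in $[\ell, r]$ such that $k^+$ and $k^-$ start at $0$, are non-decreasing, and grow only when $\Gamma\psi = \ell$ and $\Gamma\psi = r$, respectively. The explicit max-min formula given there shows that $\Gamma$ is measurable and non-anticipating in $(\psi, \ell, r)$, and $2$-Lipschitz in $\psi$ for the uniform norm on each $[0, T]$.

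Given $X$, the equations (\ref{eq:skor}) are uncoupled, so we fix $i$ and drop it from $Y$, $B$, and $K^\pm$. The barriers $X_i < X_{i-1}$, where they exist, stay in $I^\circ$, and the lower one exists whenever $n > p$. Call (\ref{eq:skor}) without $K^\pm$ the \emph{free equation}. For $n \leq p$ it is (\ref{eq:eig}) at level $1$ with $p - n + 1$ and $q - n + 1$ in place of $p$ and $q$. It then has a unique strong solution, which stays in $I^\circ$ at positive times. For $n > p$ we need only that it does not explode to $+\infty$, which follows from linear growth of the coefficients.

If $Y(0)$ is an endpoint of $I$, then $n \leq p$, and $Y$ must follow the free solution until it first meets a barrier. At that time it lies in $I^\circ$. We may therefore assume $Y(0) \in I^\circ$.

Let $\theta(u) := \int_0^u (2a(v))^{-1/2} dv$, which is $\sqrt{u}$ or $\arcsin\sqrt{u}$, and put $R = \theta(Y)$. While $Y \in I^\circ$, It\^o's formula shows that (\ref{eq:skor}) is equivalent to
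\begin{equation} \label{eq:lamperti}
R = \Gamma\Big(R(0) + B + \int_0^{\cdot} \gamma(R(s))\, ds\Big), \qquad \gamma := (\cA_n\theta) \circ \theta^{-1},
\end{equation}
where $\Gamma$ has barriers $\theta(X_i)$ and $\theta(X_{i-1})$, a missing barrier being infinite. The function $\gamma$ is smooth on $\theta(I^\circ)$. After truncating $\gamma$, Picard iteration solves (\ref{eq:lamperti}) uniquely, path by path and measurably in the data. This gives a unique solution up to the time $\zeta$ by which $Y$ has left every compact subset of $I^\circ$.

Suppose $\zeta < \infty$. As $t \uparrow \zeta$, the path $Y$ accumulates at an endpoint $e \in \{0, 1, \infty\}$ of $I$ on a side with no barrier. Choose a compact interval of positive length lying strictly between $e$ and the range of the other barrier on $[0, \zeta]$. While $Y$ is in this interval, $R$ moves as $B$ plus a bounded drift, so by uniform continuity of $B$ it is crossed only finitely often before $\zeta$. Hence $Y$ touches no barrier during $[s, \zeta)$ for some rational $s$, and there it equals the free solution started from $Y(s)$ at time $s$. Almost surely none of these countably many free solutions approaches $e$ in finite time. Thus $\zeta = \infty$ almost surely. \qed

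\subsection{Proof of Lemma \ref{lem:two}}

For (a), let $D = Y_i - X_i \geq 0$. Then $d\langle D\rangle_t = 2(a(X_i) + a(Y_i))\, dt$ has a positive density, so by the occupation times formula the set $\{t \mid D(t) = 0\}$ is Lebesgue null. This set is therefore not charged by the $dt$ and Brownian terms of $D$, which include all of $dX_i$. Nor is it charged by $K_i^-$, because $X_i < X_{i-1}$. Tanaka's formula for $D = D^+$ now shows that half the local time of $D$ at $0$ is $\int_0^t 1_{D = 0}\, dD = K_i^+(t)$. The other gap is treated in the same way.

For (b), only the Laguerre case needs proof. Let $M$ be the maximum of $1$, $\sqrt{Y_1(0)}$, and $\sup_{t \leq T}\sqrt{X_1(t)}$. While $R = \sqrt{Y_1}$ exceeds $M$, it is not reflected, and its drift is $\gamma(R) = (b_n - 1)/(2R) \leq p$. Considering the last time before $t$ at which $R \leq M$, we find
\[
\sup_{t \leq T} \sqrt{Y_1(t)} \leq M + 2\sup_{t \leq T}|B_1(t)| + pT.
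\]
The square of the right side has the required exponential moment, by the bound following Proposition \ref{prop:eig}. \qed

\section{Intertwining via polynomial determinants} \label{sec:poly}

In this section we prove Theorem \ref{thm:inter}. Write $d = d_{n-1}$. For $S \subseteq \{1, \ldots, d_n\}$, $\phi \in V_n^{d + |S|}$, and $\psi \in V_n^{d_n}$, define
\[
f_{S, \phi}(x, y) := \frac{1}{h_{n-1}(x)} \det \begin{pmatrix} \phi_k'(x_j) \\ \phi_k(y_i) \end{pmatrix}, \qquad g_\psi(y) := \frac{\det[\psi_k(y_i)]_{i, k = 1}^{d_n}}{h_n(y)}.
\]
In the first determinant, the columns are indexed by $k$, the upper rows by $1 \leq j \leq d$, and the lower rows by $i \in S$. Since $\phi_k' \in V_{n-1}$, this determinant is antisymmetric in $x$ and divisible by each $x_j^{r_{n-1}}$. Hence $f_{S, \phi}$ is a polynomial, and likewise so is $g_\psi$.

\subsection{Evolution and integration of the determinants}

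Recall that $\phi^t = e^{t\cA_n}\phi$, which we apply to each component.

\begin{lemma} \label{lem:evolve}
We have $P_t f_{S, \phi} = e^{-c_n t} f_{S, \phi^t}$ and $Q_t g_\psi = e^{-c_n t} g_{\psi^t}$.
\end{lemma}
\begin{proof}
Let $F_t = h_{n-1} f_{S, \phi^t}$ be the determinant. Differentiating row by row and using (\ref{eq:commute}), we get
\[
\partial_t F_t = \Big(\sum_j \cA_{n-1}^{x_j} + d\, b_n' + \sum_i \cA_n^{y_i}\Big) F_t.
\]
By (\ref{eq:doob}) and (\ref{eq:const}), the function $f_t := e^{-c_n t} f_{S, \phi^t}$ thus satisfies $\partial_t f_t = (\cG_{n-1}^x + \sum_i \cA_n^{y_i}) f_t$. Moreover, $\partial_{y_i} f_t = 0$ whenever $y_i = x_j$ for some $j$: if $i \in S$, the differentiated determinant has two equal rows, and if $i \notin S$, then $f_t$ does not depend on $y_i$. So the terms $dK_i^\pm$ drop out of It\^o's formula, and $f_{t - s}(X(s), Y(s))$ is a local martingale on $[0, t]$. It is bounded by a polynomial in $\sup_{s \leq t} Y_1(s)$, so it is a martingale by Lemma \ref{lem:two}(b). This is the first identity.

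Similarly, (\ref{eq:doob}) shows that $g_t := e^{-c_n t} g_{\psi^t}$ satisfies $\partial_t g_t = \cG_n g_t$. Hence $g_{t - s}(\lambda(s))$ is a martingale for the eigenvalues process $\lambda$, which is the second identity.
\end{proof}

If $n \leq p$, then $1 \in V_n$ and $f_{\emptyset, \phi} = f_{\{1\}, (\phi, 1)}$. If $n > p$, then $d = d_n$. So every $f_{S, \phi}$ can be written with $d + |S| \geq d_n$.

\begin{lemma} \label{lem:integrate}
We have $\Lambda f_{S, \phi} = \kappa_n g_\phi$ if $d + |S| = d_n$, and $\Lambda f_{S, \phi} = 0$ if $d + |S| > d_n$. Moreover, $\Lambda 1 = 1$.
\end{lemma}
\begin{proof}
The set $\{x \mid x \prec y\}$ is the box $\prod_j [y_{j+1}, y_j]$. Integrating row by row gives
\[
\Lambda f_{S, \phi}(y) = \frac{\kappa_n}{h_n(y)} \det \begin{pmatrix} \phi_k(y_j) - \phi_k(y_{j+1}) \\ \phi_k(y_i) \end{pmatrix}.
\]
If $n > p$, then $\phi_k(y_{p+1}) = \phi_k(0) = 0$. In all cases, therefore, the rows lie in the span of the $d_n$ vectors $(\phi_k(y_i))_k$, and the determinant vanishes if $d + |S| > d_n$. Suppose $d + |S| = d_n$. If there is a lower row, subtracting upper rows from it turns it into $(\phi_k(y_{d_n}))_k$. Adding each row to the one above it, starting from the bottom, then produces $\det[\phi_k(y_i)]$.

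Finally, take $d + |S| = d_n$ and $\phi_k = u^{n - k}$. Then $f_{S, \phi} = \kappa_n$ and $g_\phi = 1$, so $\Lambda 1 = 1$.
\end{proof}

\subsection{The determinants determine measures}

We use the standard fact that a finite signed measure on $\RR^N$ is zero if its total variation has an exponential moment and it annihilates all polynomials. Indeed, its Fourier transform is then real analytic with vanishing Taylor series at $0$.

\begin{lemma} \label{lem:sep}
Let $\mu$ be a finite signed measure on $\{(x, y) \mid x \prec y\}$ with $\int e^{\eps y_1} d|\mu| < \infty$ for some $\eps > 0$. If $\mu(f_{S, \phi}) = 0$ for all $S$ and $\phi$, then $\mu = 0$.
\end{lemma}
\begin{proof}
We show by induction on $|S|$ that $\mu$ annihilates all polynomials in $x$ and $(y_i)_{i \in S}$. The case $S = \{1, \ldots, d_n\}$ then gives the lemma. Fix $S$, possibly empty, and assume the claim for its proper subsets. Introduce variables $u = (u_i)_{i \in S}$, put $x_{d+1} := 0$, and for a function $G(x, u)$ set
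\[
\cJ G(x, y) := \int_{\prod_{i \in S}[0, y_i]} G(x, u)\, du, \qquad \cJ' G(x, y) := \int_{\prod_{i \in S}[x_i, y_i]} G(x, u)\, du.
\]
Define a finite signed measure $\sigma$ in the variables $z = (x, u)$ by $\sigma(G) := \mu(\cJ' G)$. Since $u_i \leq y_1$ in the integral, $|\sigma|$ has an exponential moment. Since $x_i \leq u_i \leq y_i \leq x_{i-1}$ there, $\sigma$ is carried by the single chamber
\begin{equation} \label{eq:chamber}
u_1 \geq x_1 \geq u_2 \geq x_2 \geq \cdots \qquad (\text{omitting $u_i$ for $i \notin S$}).
\end{equation}
If $G$ is a polynomial, writing $\int_{x_i}^{y_i} = \int_0^{y_i} - \int_0^{x_i}$ shows that $\cJ G - \cJ' G$ is a sum of polynomials, each involving only a proper subset of $(y_i)_{i \in S}$. By the inductive hypothesis,
\begin{equation} \label{eq:jj}
\mu(\cJ G) = \sigma(G) \qquad \text{for all polynomials $G$.}
\end{equation}

Now take $\phi_k \in V_n$ with $\phi_k(0) = 0$. Then $\phi_k(y_i) = \int_0^{y_i} \phi_k'$, so
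\[
f_{S, \phi} = \cJ\Big(\frac{\det[\phi_k'(z_j)]}{h_{n-1}(x)}\Big).
\]
The $\phi_k'$ are arbitrary elements of $V_{n-1}$, so the determinants $\det[\phi_k'(z_j)]$ span all products of $\Delta(z)\prod_j z_j^{r_{n-1}}$ with a symmetric polynomial in $z$. Put
\[
w(z) := \frac{\Delta(z)\prod_j z_j^{r_{n-1}}}{h_{n-1}(x)} = \Delta(u) \prod_{i \in S} \Big(u_i^{r_{n-1}} \prod_{j = 1}^d (x_j - u_i)\Big).
\]
By the hypothesis and (\ref{eq:jj}), the measure $w\sigma$ annihilates all symmetric polynomials. Its symmetrization thus annihilates all polynomials, and so is zero. By (\ref{eq:chamber}), sorting the coordinates recovers $w\sigma$ from its symmetrization, so $w\sigma = 0$. For each $x$ we have $w(x, u) \neq 0$ for Lebesgue almost every $u$, and hence $\sigma = 0$.

By (\ref{eq:jj}), $\mu(\cJ G) = 0$ for every polynomial $G$. The functions $\cJ G$ include all monomials in $x$ and $(y_i)_{i \in S}$ in which every $y_i$ with $i \in S$ appears. The remaining monomials are covered by the inductive hypothesis.
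\end{proof}

\subsection{Proof of Theorem \ref{thm:inter}}

The kernel $\Lambda$ is a probability kernel by Lemma \ref{lem:integrate}. If $d + |S| = d_n$, Lemmas \ref{lem:evolve} and \ref{lem:integrate} give
\[
\Lambda P_t f_{S, \phi} = e^{-c_n t} \Lambda f_{S, \phi^t} = \kappa_n e^{-c_n t} g_{\phi^t} = \kappa_n Q_t g_\phi = Q_t \Lambda f_{S, \phi}.
\]
If $d + |S| > d_n$, they show that both ends are $0$. For $y \in \WW_n$, the measures $\Lambda P_t(y, \cdot)$ and $Q_t\Lambda(y, \cdot)$ therefore agree on every $f_{S, \phi}$. They have exponential moments, by Lemma \ref{lem:two}(b) and the bound following Proposition \ref{prop:eig}. Lemma \ref{lem:sep} applied to their difference shows that they are equal. \qed

\end{document}
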